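\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{\mathsf{M}}
\newcommand{\n}{\mathbf{n}}

\begin{document}
\begin{center}
{\large\bf Nearly spherical vesicles at the prolate--oblate transition:\\
Activation energy and escape times in closed form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The activation energy between the prolate and the oblate shape of a nearly spherical vesicle is calculated analytically. It first appears at sixth order in the deformation and equals $Q=13.26\,(\alpha_c-\alpha)\,\kappa\,(1-v)^3$. Here $v$ is the reduced volume, $\kappa$ the bending rigidity, $\alpha$ the ratio of nonlocal to local rigidity, and $\alpha_c=1.8006\ldots$ is determined exactly. For $v\to1$ at fixed $Q/k_BT$, the entropic correction to the barrier vanishes and the switching obeys Brown's equation for a superparamagnetic particle. This yields both escape times for any barrier height, with no adjustable parameter. Gravity lowers the barrier and removes it at a tricritical point, where the gravitational energy scale is $243\,Q/4$.
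\end{abstract}

The rate of an activated process can seldom be derived from material constants alone. One needs the saddle point, the entropy of the fluctuations around it, and the friction along the reaction path \cite{hanggi}. Giant vesicles that switch between a prolate and an oblate shape illustrate the difficulty. D\"obereiner and Seifert \cite{ds} observed such switching and described it by a Kramers formula whose ingredients were all taken from the data. For the theoretical barrier they relied on numerical work \cite{heinrich,jaric}. They left open the entropy of the non-axisymmetric saddle and assumed gravity to be a small correction. They also gave no escape time for the prolate, whose barrier was below $k_BT$. In this paper, we obtain the barrier, the entropy, the effect of gravity and both escape times in the limit of nearly spherical vesicles.

We use the area-difference-elasticity model \cite{miao,mapping}. The area $4\pi R^2$ and the volume $4\pi R^3v/3$ are fixed, and $\delta\equiv1-v$ is small. In terms of the mean curvature $H$, define $w$ and $\mu$ by
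\begin{equation}
\tfrac12\oint(2H)^2dA=8\pi(1+w),\qquad \oint H\,dA=4\pi R(1+\mu).
\end{equation}
Up to a constant, the energy is
\begin{equation}
E=8\pi\kappa\,(w+\pi\alpha\mu^2-c\mu).
\end{equation}
The control parameter $c=C_0R+\alpha(m_0-4\pi)/2$ combines the spontaneous curvature $C_0$ with the reduced relaxed area difference $m_0$. The case $\alpha=0$ is the spontaneous curvature model.

A shape is specified by its support function $R(1+\mu)[1+f(\n)]$, which is the distance from the origin to the tangent plane with normal $\n$ \cite{schneider}. For a suitable origin, $f$ contains only spherical harmonics of degree $l\ge2$. We admit every $f$ that is bounded, together with its first two derivatives, by a small constant independent of $\delta$. No symmetry is assumed. The quadrupolar part of $f$ is $u=\n\cdot\M\n$, with a symmetric traceless matrix $\M$. With $I_k={\rm tr}\,\M^k$, our reaction coordinate is
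\begin{equation}
x=\sqrt6\,I_3/I_2^{3/2},
\end{equation}
which runs from $-1$ (oblate) through triaxial shapes to $+1$ (prolate).

The main result concerns the transition region $c-c_*=O(\delta^{3/2})$. There the least energy at given $x$ is, up to a constant and an error $O(\kappa\delta^{7/2})$,
\begin{equation}
U(x)=-Qx^2-bx,\label{U}
\end{equation}
where
\begin{align}
Q&=\frac{16000\,\pi^2}{11907}\,(\alpha_c-\alpha)\,\kappa\,\delta^3,&
\alpha_c&=\frac{88475679}{15640625\,\pi}=1.8006\ldots,\label{Q}\\
b&=8\pi\kappa\mu_1(c-c_*),&
\mu_1^2&=\frac{2000}{11907}\,\delta^3,\label{b}
\end{align}
with $\mu_1>0$. The transition lies at
\begin{equation}
c_*=-\frac65+\Big(\frac{3774}{1925}+\frac{2\pi\alpha}{3}\Big)\delta+O(\delta^2).\label{cstar}
\end{equation}

For the derivation, let $\av{\cdot}$ denote the average over the unit sphere and $\nabla$ the covariant derivative on it. In units of $R(1+\mu)$, the principal radii of curvature are $1+r\pm S_{ff}^{1/2}$, where
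\begin{equation}
r=\tfrac12(\nabla^2+2)f,\qquad
S_{fg}=\tfrac12\nabla\nabla f:\nabla\nabla g-\tfrac14\nabla^2f\,\nabla^2g .
\end{equation}
The component $f_l$ of degree $l$ contributes $-\lambda_lf_l$ to $r$, with $\lambda_l=(l-1)(l+2)/2$. Thus $\lambda_{2,4,6}=2,9,20$. For harmonics $f,g$ of degrees $j,k$, Bochner's identity gives
\[
S_{fg}=\big[\tfrac18{\cal D}({\cal D}-2)-\tfrac14j(j+1)k(k+1)\big](fg),\qquad
{\cal D}=\nabla^2+j(j+1)+k(k+1).
\]
The degree-$l$ component of $S_{fg}$ is therefore a number $\sigma^l_{jk}$ times that of $fg$. We need $\sigma^0_{ll}=\lambda_l(\lambda_l+1)$ and
\[
\sigma_{22}^{2,4}=-6,\,1,\quad \sigma_{24}^{2,4,6}=15,\,-27,\,6,\quad
\sigma_{44}^{2,4}=36,\,-55,\quad \sigma^4_{26}=28,\quad \sigma^2_{46}=168 .
\]

The area element is $[(1+r)^2-S_{ff}]\,d\Omega$, and the volume is one third of the surface integral of the support function. Together with the Gauss--Bonnet theorem, this gives the exact relations
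\begin{equation}
w=\Big\langle\frac{S_{ff}}{(1+r)^2-S_{ff}}\Big\rangle,\qquad
1+\mu=(1-p)^{-1/2},\qquad v=\frac{1-3p+q}{(1-p)^{3/2}},\label{geom}
\end{equation}
where
\begin{equation}
p=\sum_l\lambda_l\av{f_l^2},\qquad q=\av{f(r^2-S_{ff})} .
\end{equation}
Fixing $v$ and $\mu$ thus amounts to fixing one quadratic and one cubic form. This is what makes the calculation tractable.

We now expand the combination $L=w-3p+\frac{12}{5}q$. Its quadratic and cubic parts in $f$ are
\[
L_2=\sum_l\lambda_l(\lambda_l-2)\av{f_l^2},\qquad L_3=-2\av{rS_{ff}}+\tfrac{12}5q .
\]
The next three orders come from $w$ alone. They are the averages of
\[
3r^2S_{ff}+S_{ff}^2,\qquad -4r^3S_{ff}-4rS_{ff}^2,\qquad 5r^4S_{ff}+10r^2S_{ff}^2+S_{ff}^3 .
\]
The part of $L_3$ that is linear in each of three harmonics of degrees $j,k,l$ equals the average of their product times
\[
C_{jkl}=4(\lambda_j\sigma^j_{kl}+\lambda_k\sigma^k_{jl}+\lambda_l\sigma^l_{jk})
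+\tfrac{72}{5}(\lambda_k\lambda_l-\sigma^j_{kl}).
\]
The last bracket, which stems from a mixed volume, is symmetric in the three indices. One finds
\[
C_{222}=0,\quad C_{224}=\tfrac{1596}5,\quad C_{244}=-1008,\quad
C_{246}=\tfrac{15024}5,\quad C_{444}=-\tfrac{19908}5 .
\]
Hence both $L_2$ and $L_3$ vanish on pure quadrupoles, while $L_2$ is positive for all $l\ge3$.

The modes with $l\ge3$ can therefore be eliminated order by order in $\M$. Put $y=\n\cdot\M^2\n$. Then $S\equiv S_{uu}$ and the degree-four part $\psi$ of $u^2$ are
\[
S=u^2-4y+2I_2,\qquad \psi=u^2-\tfrac47y+\tfrac2{35}I_2,
\]
and they satisfy $12u^2+2S=14\psi+\frac{16}5I_2$. At second order, stationarity of $L$ requires the correction $a\psi$, with
\[
a=-C_{224}/252=-19/15 .
\]
At third order, the term of $L$ linear in a harmonic $Y$ of degree $l\ge3$ is
\[
12\lambda_l\av{uSY}+2\av{(12u^2+2S)S_{uY}}+aC_{24l}\av{u\psi Y}\equiv\av{J_lY}.
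\]
Since $\av{S_{uY}}=0$, only $l=4$ and $l=6$ occur, and
\begin{equation}
J_l=\big[\,12\lambda_l\,uS+(28\,\sigma^4_{2l}+aC_{24l})\,u\psi\,\big]_l ,\label{J}
\end{equation}
where $[\,\cdot\,]_l$ projects on degree $l$. We thus arrive at the trial shapes
\begin{equation}
f_\M=u+a\psi-J_4/126-J_6/720 .
\end{equation}
On these shapes, the terms of $L$ of order four, five and six in $\M$ are
\begin{align}
L^{(4)}={}&\av{12u^2S+S^2}-63a^2\av{\psi^2},\label{L4}\\
L^{(5)}={}&\av{32u^3S+8uS^2}+a\av{108\,uS\psi-756\,u\psi^2}-504a^2\av{u\psi^2},\label{L5}\\
L^{(6)}={}&\av{80u^4S+40u^2S^2+S^3}\nonumber\\
&+a\av{36\,\psi S(12u^2+S)+32\,S_{u\psi}(2u^3+uS)}\nonumber\\
&+a^2\av{243\,\psi^2S+216\,u\psi S_{u\psi}+4S_{u\psi}^2+(12u^2+2S)S_{\psi\psi}}\nonumber\\
&-\tfrac{3318}{5}a^3\av{\psi^3}-\av{J_4^2}/252-\av{J_6^2}/1440 .\label{L6}
\end{align}

By rotational invariance, $L$, $p$ and $q$ are power series in $I_2$ and $I_3$ on the trial shapes. The last two begin with $p=\frac4{15}I_2$ and $q=\frac{16}{21}I_3$. These series can be inverted, so that $L=\Phi(p,q)+O(|\M|^8)$ with
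\begin{equation}
\Phi=w_{11}p^2+w_{12}\,pq+w_{22}\,q^2+w_{111}p^3+w_{112}\,p^2q .\label{Phi}
\end{equation}
The leading terms of $p$ and $q$ suffice to determine the first three coefficients. The values of the other two will not be needed.

The coefficients $w_{11}$ and $w_{12}$ follow from $\M={\rm diag}(-\frac12,-\frac12,1)$. In this case $u$ is the second Legendre polynomial, $S=(1-u)^2$ and $\psi=u^2-\frac27u-\frac15$. The moments are $\av{u^n}=0,\frac15,\frac2{35},\frac3{35},\frac4{77}$ for $n=1,\dots,5$. With the left half of Table~\ref{tab}, Eqs.~(\ref{L4}) and (\ref{L5}) give $L^{(4)}=5004/4375$ and $L^{(5)}=-67008/67375$. The leading terms of $p$ and $q$ are $2/5$ and $4/7$, so
\begin{equation}
w_{11}=\frac{1251}{175},\qquad w_{12}=-\frac{8376}{1925}.
\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lr|lr}
\hline
$X$ & $\av X$ & $X$ & $5005\,\av X$\\ \hline
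$12u^2S+S^2$ & $144/35$ & $u^4S$ & $-2688$\\
$\psi^2$ & $36/1225$ & $u^2S^2$ & $12288$\\
$32u^3S+8uS^2$ & $-3072/385$ & $S^3$ & $-27648$\\
$uS\psi$ & $-576/13475$ & $\psi S(12u^2+S)$ & $0$\\
$u\psi^2$ & $144/18865$ & $S_{u\psi}(2u^3+uS)$ & $20736/7$\\
 & & $\psi^2S$ & $23040/49$\\
 & & $u\psi S_{u\psi}$ & $-131328/49$\\
 & & $S_{u\psi}^2$ & $3255552/49$\\
 & & $\psi^3$ & $41472/343$\\
 & & $\chi_4^2$ & $1716/5$\\
 & & $\chi_6^2$ & $-2304/77$\\ \hline
\end{tabular}
\caption{Averages entering Eqs.~(\ref{L4})--(\ref{L6}). The left half refers to the axisymmetric matrix and the right half to the complex matrix with $I_2=0$. Each entry is obtained by multiplying out the polynomials and inserting the moments given in the text. No complex conjugation is involved, so the average of a square can be negative.}
\label{tab}
\end{table}

Axisymmetric shapes cannot give $w_{22}$, because they do not distinguish $I_3^2$ from $I_2^3$. However, $L^{(6)}$ is a polynomial in $\M$ and may be evaluated at complex arguments. We choose $\M={\rm diag}(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$, for which $I_2=0$ and $I_3=3$. Then $u$ and $y$ are harmonics of degree two, and
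\[
\nabla u\cdot\nabla u=4(y-u^2),\qquad \nabla u\cdot\nabla y=4(1-uy),\qquad \nabla y\cdot\nabla y=4(u-y^2).
\]
With $n=i+j$, it follows that
\begin{align*}
\nabla^2(u^iy^j)={}&-2n(2n+1)u^iy^j+4i(i-1)u^{i-2}y^{j+1}\\
&+8ij\,u^{i-1}y^{j-1}+4j(j-1)u^{i+1}y^{j-2}.
\end{align*}
Averaging this identity determines the moments recursively. In units of $1/5005$, they are
\[
\av{uy}=2002,\quad \av{u^3}=\av{y^3}=\av{u^2y^2}=1144,\quad \av{u^4y}=832,\quad \av{u^6}=640 .
\]
The same identity shows that $\chi_4=uy-\frac25$ and $\chi_6=u^3-\frac{12}{11}uy+\frac{16}{77}$ are harmonics of degree four and six. In terms of these,
\[
u\psi=\chi_6+\tfrac{40}{77}\chi_4,\qquad uS=\chi_6-\tfrac{32}{11}\chi_4+{\rm const},\qquad
S_{u\psi}=6u^3-\tfrac{144}7uy+\tfrac{48}7 .
\]
Equation (\ref{J}) then gives $J_4=-\frac{480}{11}\chi_4$ and $J_6=-\frac{69552}{25}\chi_6$. Moreover, $\av{(12u^2+2S)S_{\psi\psi}}=14\sigma^4_{44}\av{\psi^3}=-770\av{\psi^3}$. Inserting the right half of Table~\ref{tab} into Eq.~(\ref{L6}), we obtain
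\begin{align*}
5005\,L^{(6)}={}&248832+\frac{663552}{7}\,a-\frac{14307840}{49}\,a^2-\frac{19657728}{245}\,a^3\\
&-\frac{199680}{77}+\frac{5528549376}{34375}\;=\;-\frac{2822401536}{153125}.
\end{align*}
The leading term of $q$ is now $16/7$, and therefore
\begin{equation}
w_{22}=-\frac{11025006}{15640625}.
\end{equation}

We next show that no other admissible shape does better than the trial shapes at this order. Write $f=f_\M+\xi$, where $\xi$ contains only $l\ge3$, and put $\|\xi\|^2=\av{(\nabla^2\xi)^2}$. An integration by parts shows that $|q|$ is at most a small fraction of $p$. By Eq.~(\ref{geom}), $p$ is then of order $\delta$, and $I_2=O(\delta)$. Three estimates control the effect of $\xi$.

First, the first variation of $L$ at $f_\M$ is $O(\delta^2\|\xi\|)$ by construction. Second, the integrand of $L$ is a smooth function of $f$ and its first two derivatives, all of which are uniformly small. Anywhere between $f_\M$ and $f$, the second variation therefore differs from $2L_2[\xi]$ only by a small fraction of $\|\xi\|^2$. Third, $p$ and $q$ differ from their values at $f_\M$ by $O(\delta\|\xi\|+\|\xi\|^2)$, which changes $\Phi$ by $O(\delta^2\|\xi\|+\delta\|\xi\|^2)$. Since $\delta^2\|\xi\|\le\epsilon\|\xi\|^2+\delta^4/4\epsilon$ for any $\epsilon>0$, every admissible shape obeys
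\begin{equation}
w=W+N+O(\delta^4),\qquad W\equiv3p-\tfrac{12}5q+\Phi(p,q),\label{bound}
\end{equation}
where $N$ lies between two fixed positive multiples of $\|\xi\|^2$.

We can now construct the potential. To second order in $\delta$ and $\mu$, Eq.~(\ref{geom}) gives $p=2\mu-3\mu^2$ and $q=3\mu-\delta-3\mu^2+3\delta\mu$. To the same order,
\begin{equation}
W=\tfrac{12}5\delta-\tfrac65\mu-K\mu^2+K'\delta\mu+w_{22}\delta^2,\label{W}
\end{equation}
where $K'=-\frac{36}5-2w_{12}-6w_{22}$ and
\begin{equation}
K=\tfrac95-4w_{11}-6w_{12}-9w_{22}=\frac{88475679}{15640625}\equiv\pi\alpha_c .
\end{equation}
On the trial shapes with given $\delta$, we have $I_2=\frac52\delta+O(\delta^{3/2})$ and
\[
\mu=\tfrac13(\delta+q)+O(\delta^2)=\tfrac13\delta+\mu_1x+O(\delta^2),
\]
with $\mu_1$ as in Eq.~(\ref{b}). Reversing $\M$ reverses $x$, so $\mu$ is a power series in $\delta^{1/2}$ that is unchanged when $\delta^{1/2}$ and $x$ both change sign. Hence $\mu$ sweeps monotonically through an interval with center $\bar\mu=\delta/3+O(\delta^2)$ and half-width $\mu_1[1+O(\delta)]$.

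Let $e(\mu)=W+\pi\alpha\mu^2-c\mu$, and define $c_*$ as the value of $c$ for which $e'(\bar\mu)=0$. Since $K'-2K/3=3774/1925$, this gives Eq.~(\ref{cstar}). On the interval just found,
\begin{equation}
e(\mu)-e(\bar\mu)=-(c-c_*)(\mu-\bar\mu)-(K-\pi\alpha)(\mu-\bar\mu)^2+O(\delta^4).\label{parab}
\end{equation}
For a general shape, $\mu$ differs by $O(\delta\|\xi\|+\|\xi\|^2)$ from its value on the trial shape with the same $x$ and $\delta$. As $e'=O(\delta)$, the resulting change of $e$ is again absorbed in $N$ and the error term of Eq.~(\ref{bound}). The trial shapes thus give the least energy at each $x$ to within $O(\kappa\delta^4)$, and Eqs.~(\ref{U})--(\ref{b}) follow.

For $\alpha<\alpha_c$, the potential is concave and the ground state jumps from oblate to prolate at $b=0$. Both shapes are minima of $U$ between the spinodals $b=\pm2Q$, and the saddle lies at $x_s=-b/2Q$. Any continuous path from one shape to the other must cross $x_s$ or pass through $\M=0$. In the latter case $\|\xi\|^2$ is at least of order $\delta$, which costs far more energy. The lowest barriers over all admissible paths are therefore
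\begin{equation}
Q_{ob}=Q(1+x_s)^2+O(\kappa\delta^4),\qquad Q_{pro}=Q(1-x_s)^2+O(\kappa\delta^4).
\end{equation}
The error here is smaller than in Eq.~(\ref{U}) because the extreme values of the parabola (\ref{parab}) depend only on the range of $\mu$. For $\alpha>\alpha_c$, the potential is convex and there is no barrier.

To find the entropic correction, we retain a fixed, arbitrarily large number of modes and allow any smooth positive measure for their amplitudes. We take $\delta\to0$ with $\kappa\delta^3/k_BT$ and $b/k_BT$ fixed, which is the limit in which the barrier stays comparable to $k_BT$. As integration variables we use $|\M|$, the direction $\hat\M$ on the unit sphere $S^4$, and $\xi$. Equation (\ref{bound}) confines $\xi$ to $\|\xi\|=O(\delta^{3/2})$, with Gaussian bounds on the tails. In this range, the estimates above give
\[
E={\rm const}+U(x)+8\pi\kappa L_2[\xi]+O(\kappa\delta^{7/2}),
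\]
and the last term is negligible against $k_BT$. The integral over $\xi$ is thus independent of $\hat\M$ in the limit. The same holds for the factor obtained by integrating $|\M|$ against the volume constraint. Hence $\hat\M$ has the weight $e^{-U/k_BT}$ on $S^4$.

It remains to count the orientations belonging to each $x$. On the space of traceless symmetric matrices, $\sqrt6\,I_3$ has the gradient $3\sqrt6\,(\M^2-I_2/3)$, whose squared length is $9I_2^2$. It is also harmonic, because there is no linear invariant. On $S^4$, this implies Cartan's relations \cite{cartan}, $|\nabla x|^2=9(1-x^2)$ and $\nabla^2x=-18x$. On functions of $x$, the Laplacian of $S^4$ therefore acts as
\begin{equation}
\nabla^2=9\,\partial_x(1-x^2)\partial_x .\label{leg}
\end{equation}
Its stationary density is constant, so the uniform measure on $S^4$ projects to the uniform measure in $x$. The equilibrium distribution is simply $P(x)\propto e^{-U(x)/k_BT}$. In the coordinate $x$, the entropic correction to the barrier vanishes in this limit, as suggested on empirical grounds in Ref.~\cite{ds}.

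These results extend three lines of earlier work. (i) Numerical studies found the triaxial branch, its role as a saddle for small $\alpha$, and its stabilization for large $\alpha$ \cite{heinrich,jaric}. Equations (\ref{U})--(\ref{cstar}) give the barrier, the spinodals and the threshold in $\alpha$ analytically in the spherical limit. (ii) Expansions about the sphere yield the value $-6/5$ at third order \cite{ouyang}. They have been carried to fourth order, most recently by Kawakami et al.\ \cite{kawakami}, whose coefficient we reproduce \cite{check}. At that order all quadrupoles are still degenerate at the transition, so no barrier appears. (iii) The role of the invariant $I_3^2$ is known from the Landau theory of nematics \cite{gramsbergen}, and the invariant-theoretic reduction from bifurcation theory with $O(3)$ symmetry \cite{golubitsky}. Symmetry thus dictates the form of Eq.~(\ref{U}). To our knowledge, its coefficient has not been derived before.

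Gravity can be included at the same order. Consider a vesicle with excess density $\Delta\rho$ that rests on a wall without a flat contact zone, and put $g=\Delta\rho\,g_0R^4/\kappa$, where $g_0$ is the gravitational acceleration. The height of its centroid equals the support function in the downward direction, up to terms quadratic in $f$. The gravitational energy is thus
\[
{\rm const}+\tfrac{4\pi}3g\kappa\,[\M_{zz}+O(\delta+\|\xi\|)].
\]
For $g=O(\delta^{5/2})$, the corrections are absorbed in $N$ and in the error of Eq.~(\ref{U}). At given $x$, the energy is least when $\M_{zz}$ is the smallest eigenvalue of $\M$. This eigenvalue is $-(5\delta/3)^{1/2}\cos\vartheta$, where $x=-\cos3\vartheta$ and $0\le\vartheta\le\pi/3$. The relevant energy scale is therefore
\[
G=\tfrac{4\pi}{3}\,g\kappa\,(5\delta/3)^{1/2}.
\]
Set $s=1+2\cos\vartheta\in[2,3]$, so that $1+x=s^2(3-s)/2$ and $1-\cos\vartheta=(1+x)/s^2$. Measured from the oblate at $s=3$, the potential becomes
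\begin{equation}
U_G=(1+x)\,[\,2Q-b+F(s)\,],\qquad F(s)=\frac{G}{s^2}-\frac Q2s^2(3-s).
\end{equation}

The oblate is the ground state as long as $b<2Q+\min F$. For $Q>0$, the derivative $F'$ has the sign of $\frac34Qs^4(s-2)-G$, which increases with $s$. Hence $F$ has a single minimum $s_*$. If $s_*<3$, the transition is discontinuous and lies on the curve
\begin{equation}
G=\tfrac34Q\,s_*^4(s_*-2),\qquad b=2Q+\tfrac14Q\,s_*^2(5s_*-12),\qquad 2\le s_*<3 .
\end{equation}
This curve ends at the tricritical point
\begin{equation}
G_T=\tfrac{243}{4}\,Q,\qquad b_T=\tfrac{35}4\,Q,\label{tri}
\end{equation}
which corresponds to $g_T\simeq149\,(\alpha_c-\alpha)\,\delta^{5/2}$. For $G>G_T$, the minimum of $F$ stays at $s=3$ and the transition is continuous, at $b=2Q+G/9$.

The barrier at coexistence is the maximum of $(1+x)[F(s)-F(s_*)]$ over $s_*\le s\le3$. At fixed $s$, the derivative of this expression with respect to $G$ is $(1+x)(s^{-2}-s_*^{-2})$, which is negative inside the interval. The interval also shrinks as $G$ grows. Gravity thus always lowers this barrier. Expanding about $s=3$, where $F''=21Q/2$ at $G=G_T$, one finds that it vanishes as $\frac{27}{98}Q(1-G/G_T)^3$.

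Equation (\ref{tri}) permits a test of the constant $K$. For $\alpha=c=0$, the condition $b=b_T$ reads $1.2-1.961\,\delta=20.29\,\delta^{3/2}$, which gives $v\simeq0.87$. This extrapolation to finite $\delta$ is not controlled, but it is close to the tricritical volume $v\simeq0.88$ found numerically by Kraus, Seifert and Lipowsky \cite{kraus}.

We do not attempt a fit to the experiment. Reference~\cite{ds} does not give the reduced volume of the vesicle analyzed, and its potential refers to a projected ellipticity rather than to $x$. For orientation, $\kappa=25\,k_BT$ and $\delta=0.1$ give $Q\simeq0.6\,k_BT$ at $\alpha=0$. At the estimated value $\alpha\simeq1.4$ \cite{mapping}, they give only $0.13\,k_BT$, well below the measured $Q_{ob}\simeq1.5\,k_BT$. With $R=5\,\mu$m and $\Delta\rho=3.3$ kg/m$^3$ \cite{mapping}, one has $G\simeq8\,k_BT$ at the same $\delta$, so gravity cannot be neglected under such conditions. At these parameters, higher orders in $\delta$ and the area stored in short-wavelength fluctuations may also matter. We have calculated neither.

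We finally derive the dynamics of a free, density-matched vesicle, in the limit used for the entropy. We start from the standard Langevin description of quasi-spherical vesicles in Stokes flow \cite{milner,seifert99}. At lowest order in the deformation, each amplitude of an orthonormal $l=2$ harmonic has the mobility $6/(55\eta R^3)$, where $\eta$ is the viscosity \cite{visc}, and the noise obeys detailed balance. The constraints keep these five amplitudes on a sphere of squared radius $4\pi\av{u^2}=4\pi\delta/3$. The direction $\hat\M$ thus diffuses on $S^4$ with
\[
D=\frac{9\,k_BT}{110\pi\,\eta R^3\delta}.
\]
The modes $\xi$ relax in a time of order $\eta R^3/\kappa$, which is shorter than $1/D$ by a factor of order $k_BT/\kappa\delta\sim\delta^2$. They can be eliminated adiabatically, which leaves the potential $U$. Rigid rotations do not change $x$.

By Eq.~(\ref{leg}) and Cartan's relations, both the drift and the diffusion of $x$ depend on $x$ alone. No further approximation is needed to reduce the problem to one dimension:
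\begin{equation}
\tau_0\,\partial_tP=\partial_x\Big[(1-x^2)\Big(\partial_xP+\frac{U'(x)}{k_BT}P\Big)\Big],\qquad
\tau_0=\frac1{9D}=\frac{110\pi}{81}\,\frac{\eta R^3\delta}{k_BT}.\label{FP}
\end{equation}
This is Brown's equation for a uniaxial superparamagnetic particle in a longitudinal field \cite{brown}. Here $x$ plays the role of the magnetization, $Q$ that of the anisotropy energy, and $b$ that of the Zeeman energy. For $R=5\,\mu$m and $\delta=0.07$ in water, $\tau_0\simeq9$~s, which is the scale of the relaxation times reported in Ref.~\cite{ds}.

The mean time to reach any $x_1<1$ from the oblate follows by integrating the backward equation of (\ref{FP}) twice, with no flux at $x=-1$:
\begin{equation}
\tau_{ob}(x_1)=\tau_0\int_{-1}^{x_1}\frac{e^{U(x)/k_BT}}{1-x^2}\,dx\int_{-1}^{x}e^{-U(x')/k_BT}\,dx' .\label{mfpt}
\end{equation}
For a high barrier and $x_1$ in the prolate well, Laplace's method gives Brown's form of the Kramers law,
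\begin{equation}
\tau_{ob}\simeq\frac{\sqrt\pi\,\tau_0}{2(1+x_s)(1-x_s^2)}\Big(\frac{k_BT}{Q}\Big)^{3/2}e^{Q_{ob}/k_BT},
\end{equation}
in which every factor is now known. The escape time from the prolate is given by Eq.~(\ref{mfpt}) with $b$ and $x_1$ reversed in sign. Since that equation holds for any barrier height, it also covers the case $Q_{pro}<k_BT$, where Kramers theory fails. For $Q,b\to0$, for instance, the mean time from either shape to $x=0$ tends to $\tau_0\ln2$.

In summary, we have derived the prolate--oblate bistability of a nearly spherical vesicle from its elastic constants and the viscosity of the solvent. The transition is discontinuous for $\alpha<1.8006\ldots$, with a barrier given by Eq.~(\ref{Q}). Gravity lowers this barrier until it disappears at the tricritical point (\ref{tri}). For a free vesicle, the barrier has no entropic part in the spherical limit, and the escape times are those of a superparamagnetic particle. Three-dimensional imaging of density-matched vesicles would give $x(t)$ directly and could test these predictions without fitting a friction coefficient.

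\begin{thebibliography}{99}
\bibitem{check} Reference~\cite{kawakami} treats a compressible membrane with area modulus $K_A$, using a radial parametrization. At its instability threshold with $H_0=3/5$, inserting Eq.~(\ref{W}) into its energy gives the quartic coefficient $K_A/2\pi+132/175\pi$. This agrees with Eqs.~(43) and (46) of that paper and provides an independent check of $w_{11}$.
\end{thebibliography}

\end{document}
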